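# Two-matrix integrals as Borel sums of Schur function expansions, uniformly in the matrix size

Claude

*Autonomous unpublished manuscript*

**Abstract.** For complex polynomial potentials of degrees $p,q$ with $1/p+1/q<1$, the Schur function expansion of the two-matrix model is shown to be always divergent, and Borel summable at level $k=pq/(pq-p-q)$ in all but finitely many directions. Its sum is a convergent matrix integral over contours with explicit integer coefficients. This integral has no zeros in a sector independent of the matrix size, and the free energy is Borel summable there with uniform bounds. It follows that the $1/N$ expansion holds with remainders of order $(2L)!\,N^{-2L}$.

## 1. Introduction. Divergent sums over Schur functions

We begin with the series that Harnad and Orlov [HO1, HO2] associated with the two-matrix model, and the sense in which it is to be summed. (See [OS] for its construction as a KP and Toda $\tau$-function.)

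### 1a. The series $F^M$

Suppose given:

(i) Two complex polynomials
$$V(x)=\sum_{j=1}^p t_jx^j,\qquad W(y)=\sum_{j=1}^q t_j^*y^j,\qquad t_pt_q^*\ne0,$$
with $p,q\ge2$ and $(p,q)\neq(2,2)$.

(ii) A real number $N\ge1$ and an integer $M$ with $1\le M\le N$.

Define $k>1$, and $\hbar$ in terms of an expansion variable $g$, by
$$\frac1k=1-\frac1p-\frac1q,\qquad \hbar=\frac gN .$$
Let $e^{NV(x)}=\sum h_jx^j$ and $e^{NW(y)}=\sum h^*_jy^j$, with $h_j=h_j^*=0$ for $j<0$. The Schur functions are $s_\lambda(N\mathbf t)=\det(h_{\lambda_i-i+j})$, and similarly for $\mathbf t^*$. With $(M)_\lambda=\prod_{(i,j)\in\lambda}(M+j-i)$, consider the formal power series
$$F^M=\sum_\lambda \hbar^{|\lambda|}(M)_\lambda\, s_\lambda(N\mathbf t)\,s_\lambda(N\mathbf t^*),\qquad \frac1{MN}\log F^M=\sum_{j\ge1}f_jg^j. \tag{1.1}$$
The series of [HO1] is the case $\hbar=1$, with $N$ absorbed in the couplings. The 't Hooft scaling is $M=N$.

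### 1b. Borel summation and earlier results

A series $\sum a_jg^j$ is *$k$-summable in the direction $\theta$*, with sum $a(g)$, if $a$ is holomorphic in a bounded sector of opening greater than $\pi/k$ bisected by $\theta$, on which
$$\Big|a(g)-\sum_{j<n}a_jg^j\Big|\le C^{n+1}\,\Gamma(1+n/k)\,|g|^n,\qquad n\ge0 .$$
We use the following standard facts [Ba]. The sum is unique (Watson's lemma), and summation commutes with exponentiation. The Borel transform $B(u)=\sum a_ju^j/\Gamma(1+j/k)$ continues along $\arg u=\theta$ with growth at most $\exp(c|u|^k)$, and
$$a(g)=k\,g^{-k}\int_0^{e^{i\theta}\infty}B(u)\,e^{-(u/g)^k}u^{k-1}\,du \tag{1.2}$$
for small $g$ near this ray. If $a$ is holomorphic in the unbounded sector, $c$ may be taken arbitrarily small, and (1.2) holds whenever $|\arg g-\theta|<\pi/2k$.

In [HO1], convergent two-matrix integrals were interpreted as Borel sums of $F^M$, through a termwise computation for $M=1$ and a determinant formula. The contours and the remainders were left undetermined. The contours do matter. For $V=-x^4$, $W=-y^4$ and $N=1$, the integral of $e^{V+W-xy/g}$ over $\mathbf R^2$ converges, but its logarithm grows like $1/(8g^2)$ as $g\to0^+$.

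Estimates uniform in $N$ have been obtained for one-matrix models by the loop vertex expansion. Uniform Borel summability of the quartic complex model is due to Rivasseau [R1] and, for its cumulants, to Gurau and Krajewski [GK], who also bound the remainder of the $1/N$ expansion at genus $L$ by a quantity of type $(4L)!$. Krajewski, Rivasseau and Sazonov [KRS1, KRS2] proved uniform analyticity of the free energy for a single stable monomial interaction, for small coupling $\lambda$ with $|\arg\lambda|<\pi-\epsilon$. Further developments are in [R2, S, R3].

Asymptotic $1/N$ expansions are known, for example, for small convex multi-matrix potentials [MS] and for the complex cubic model [BDY]. Bounds of type $(2L)!$ on the *coefficients* of topological recursion were proved in [BEG].

Here we treat two coupled matrices with arbitrary complex polynomial potentials, with no stability assumption. To our knowledge, uniform Borel summability in this generality is new even for one Hermitian matrix, as is the $(2L)!$ bound on the *remainder*. The proof uses biorthogonal polynomials in place of the loop vertex expansion.

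### 1c. Determinant expression for $F^M$

Introduce the formal bimoments
$$\hat\mu_{mn}=\sum_{j\ge0}j!\,\hbar^j\,h_{j-m}h^*_{j-n}\ \in\mathbf C[[g]]. \tag{1.3}$$
The following is essentially the determinant formula of [HO1].

**Proposition 1.1.** *Every $M\times M$ minor of $(\hat\mu_{mn})$ is divisible by $g^{M(M-1)/2}$, and*
$$\det(\hat\mu_{mn})_{0\le m,n<M}=F^M\prod_{n=0}^{M-1}n!\,\hbar^n. \tag{1.4}$$

**Proof.** The Cauchy–Binet formula expresses a minor as a sum over $j_1>\dots>j_M\ge0$, each term containing $\prod j_i!\,\hbar^{j_i}$. This gives the divisibility. For (1.4), put $j_i=\lambda_i+M-i$. The two determinants in each term multiply to $s_\lambda(N\mathbf t)s_\lambda(N\mathbf t^*)$, and $\prod j_i!/(M-i)!=(M)_\lambda$. ∎

## 2. Relation between $F^M$ and convergent matrix integrals

### 2a. The contours and the partition function $Z^M_\theta$

The functions $e^{NV}$ and $e^{NW}$ grow fastest in the directions
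$$\eta_a=\frac{2\pi a-\arg t_p}{p},\qquad \zeta_b=\frac{2\pi b-\arg t^*_q}{q},\qquad a,b\in\mathbf Z .$$
They decay in the *valleys*, the open sectors of half-opening $\pi/2p$ about $\eta_a+\pi/p$ and $\pi/2q$ about $\zeta_b+\pi/q$.

Let $\Gamma_a$ come in from infinity in the direction $\eta_a-\pi/p$, turn counterclockwise through $2\pi/p$ along a circle about $0$, and leave in the direction $\eta_a+\pi/p$. Thus $\sum_{a=1}^p\Gamma_a$ is a positively oriented circle. Let $R_b$ be the ray from $0$ in the direction $\zeta_b+\pi/q$, and put $\widetilde\Gamma_b=R_b-R_{b-1}$.

Call $\theta$ *singular* if $\theta=\eta_a+\zeta_b$ for some $a,b$. The singular directions are equally spaced, at intervals $2\pi/\mathrm{lcm}(p,q)$. For nonsingular $\theta$, define $b(a)$ by $\zeta_{b(a)}<\theta-\eta_a<\zeta_{b(a)+1}$, and set
$$\mathcal C_\theta=\sum_{a=1}^p\Gamma_a\times R_{b(a)}=\sum_{a=1}^p\sum_{b=1}^q\kappa_{ab}\,\Gamma_a\times\widetilde\Gamma_b,\qquad \kappa_{ab}=\Big\lfloor\frac{\theta-\eta_a-\zeta_b}{2\pi}\Big\rfloor. \tag{2.1}$$
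The second equality holds for entire integrands. Indeed, $R_{b(a)}=R_0+\sum_{b=1}^q(\kappa_{ab}+1)\widetilde\Gamma_b$, and both $\sum_a\Gamma_a$ and $\sum_b\widetilde\Gamma_b$ then contribute zero. The cycle $\mathcal C_\theta$ is constant between consecutive singular directions.

General combinations $\sum\kappa_{ab}\Gamma_a\times\widetilde\Gamma_b$ were considered in [BEH2]. The problem of choosing the coefficients was posed for the normal matrix model in [BK], and solved there for a cubic potential. Sums of products of a segment and a wedge contour, similar to the first form of (2.1), were used for monomial potentials in [KL].

With $\Delta$ the Vandermonde determinant, define
$$d\mu(x,y)=\frac{e^{NV(x)+NW(y)-xy/\hbar}}{2\pi i\hbar}\,dx\,dy,\qquad \mu_{mn}(g)=\int_{\mathcal C_\theta}x^my^n\,d\mu,$$
$$Z^M_\theta(g)=\frac{1}{M!\prod_{n<M}n!\,\hbar^n}\int_{\mathcal C_\theta^M}\Delta(\mathbf x)\Delta(\mathbf y)\prod_{i=1}^Md\mu(x_i,y_i)=\frac{\det(\mu_{mn})_{0\le m,n<M}}{\prod_{n<M}n!\,\hbar^n}. \tag{2.2}$$
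This is the two-matrix partition function in its eigenvalue form, and the last equality is Andréief's identity. Since $1/p+1/q<1$, the term $xy/\hbar$ is dominated at infinity by the potentials. The integrals therefore converge absolutely and are holomorphic for all $g\ne0$, and the contours may be moved within the valleys.

### 2b. Summability of $F^M$ and of the free energy

Let $\theta_-<\theta_+$ be consecutive singular directions, let $\theta\in(\theta_-,\theta_+)$, and fix a small $\epsilon>0$. Let $S$ be the sector defined by $0<|g|<g_0$ and
$$\theta_--\frac{\pi}{2k}+\epsilon\le\arg g\le\theta_++\frac{\pi}{2k}-\epsilon. \tag{2.3}$$
Throughout, $C\ge1$ and $c>0$ denote constants that depend only on $V,W,\epsilon$ and may change from line to line. The main result is the following.

**Theorem 2.1.** *There is $g_0>0$, depending only on $V,W,\epsilon$, such that the following hold for all $1\le M\le N$.*

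*(i) $Z^M_\theta$ has no zeros in $S$.*

*(ii) The free energy $f=(MN)^{-1}\log Z^M_\theta$, on the branch vanishing as $g\to0$, satisfies*
$$\Big|f(g)-\sum_{j<n}f_jg^j\Big|\le (C|g|)^n\Big(1+\frac nN\Big)^{n/k},\qquad g\in S,\quad n\ge1. \tag{2.4}$$

*(iii) The series $\sum f_jg^j$ is $k$-summable in the direction $\theta$, uniformly in $M$ and $N$, with sum $f$. The series $F^M$ is $k$-summable with sum $Z^M_\theta$, and (1.2) represents $Z^M_\theta(g)$ for every $g\neq0$ with $|\arg g-\theta|<\pi/2k$.*

The last assertion needs no smallness of $g$, so it covers the normalization $\hbar=1$ of [HO1] when $|\theta|<\pi/2k$. In (2.4) the factorial growth begins only at order $n\approx N$, and this gives control of the $1/N$ expansion.

**Theorem 2.2.** *Let $M=N$. There are functions $f^{(l)}$, $l\ge0$, independent of $N$ and $\theta$ and holomorphic in a common disc about $0$, such that, after decreasing $g_0$,*
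$$\Big|f(g)-\sum_{l<L}\frac{f^{(l)}(g)}{N^{2l}}\Big|\le\frac{(2L)!}{N^{2L}}\,(C|g|)^{k(2L-1)} \tag{2.5}$$
*for all $g\in S$ and all integers $N,L\ge1$.*

The exponent $1/k$ cannot be lowered for any choice of the couplings.

**Proposition 2.3.** *For any $V,W,M,N$ as above, neither $F^M$ nor $\log F^M$ has coefficients bounded by $D^j\,j!^s$ with $s<1/k$, whatever the constant $D$. In particular, both series diverge.*

We first treat the double integrals $\mu_{mn}$, which include the case $M=1$. The passage to arbitrary $M$ is made in Section 3.

### 2c. Remainder estimates for $M=1$

For an integer $J\ge N$, write $[a]_J$ for the sum of the terms of order at most $J$ in a series $a$, and put
$$\rho=J/N,\qquad X=\rho^{1/p},\qquad Y=\rho^{1/q}. \tag{2.6}$$
Then $X,Y\ge1$, $NX^p=NY^q=J$ and $XY=\rho^{1-1/k}$.

**Proposition 2.4.** *Let $0\le m,n\le J$. For $j\le J$, the coefficient of $g^j$ in $\hat\mu_{mn}$ has modulus at most $C^JX^mY^n\rho^{j/k}$. If $\arg g$ satisfies (2.3), then*
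$$\big|\mu_{mn}(g)-[\hat\mu_{mn}]_J(g)\big|\le C^JX^mY^n\big(|g|\rho^{1/k}\big)^J. \tag{2.7}$$

**Proof.** Cauchy's inequality on $|x|=X$ and $|y|=Y$ gives $|h_i|\le C^JX^{-i}$ and $|h^*_i|\le C^JY^{-i}$. With $j!\,N^{-j}\le\rho^j$, this proves the first assertion.

For the second, we arrange that $|e^{-xy/\hbar}|\le1$ on the contours. Choose $\theta'\in[\theta_-,\theta_+]$ with $|\arg g-\theta'|\le\pi/2k-\epsilon$. The direction $\omega_a$ of $R_{b(a)}$ satisfies $|\eta_a+\omega_a-\theta'|\le\pi/q$, so
$$|\eta_a+\omega_a-\arg g|\le\frac\pi q+\frac\pi{2k}-\epsilon=\frac\pi2-\frac\pi{2p}+\frac\pi{2q}-\epsilon .$$
Rotating $R_{b(a)}$ by at most $\pi/2q-\epsilon/2$ keeps it in its valley and reduces this bound to $\pi/2-\pi/2p-\epsilon/2$. Deform $\Gamma_a$ into the two rays $\arg x=\eta_a\pm(\pi/2p+\epsilon/2)$, $|x|\ge X$, joined by an arc of $|x|=X$. Then $|\arg(xy/\hbar)|\le\pi/2$ on $\Gamma_a\times R_{b(a)}$, as required.

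Let $\Phi(y)=y^ne^{NW(y)}$, so that $\Phi^{(j)}(0)=j!\,h^*_{j-n}$. Integrating by parts $J+1$ times,
$$\int_{R_{b(a)}}\Phi\,e^{-xy/\hbar}dy=\sum_{j=0}^Jj!\,h^*_{j-n}\Big(\frac\hbar x\Big)^{j+1}+\Big(\frac\hbar x\Big)^{J+1}\int_{R_{b(a)}}\Phi^{(J+1)}e^{-xy/\hbar}dy .$$
The finite sum does not depend on $a$, and $\sum_a\int_{\Gamma_a}x^{m-j-1}e^{NV}dx=2\pi i\,h_{j-m}$. Its contribution to $\mu_{mn}$ is therefore exactly $[\hat\mu_{mn}]_J$. The left side of (2.7) is at most
$$|\hbar|^J\sum_a\int_{\Gamma_a}\big|x^{m-J-1}e^{NV}dx\big|\int_{R_{b(a)}}\big|\Phi^{(J+1)}dy\big|. \tag{2.8}$$

On $\Gamma_a$, with $x=X\xi$, we have $|\xi|\ge1$ and $N\,\mathrm{Re}\,V\le J(C-c|\xi|^p)$. So the first integral is at most $C^JX^{m-J}$.

For $y=Yv$ on $R_{b(a)}$, Cauchy's inequality on the circle of radius $Y$ about $y$ gives
$$|\Phi^{(J+1)}(y)|\le(J+1)!\,Y^{n-J-1}(1+|v|)^Je^{J(C-c|v|^q)} .$$
So the second integral is at most $C^J(J+1)!\,Y^{n-J}$. Since $(J+1)!\le(2J)^J$ and $J|\hbar|/XY=|g|\rho^{1/k}$, (2.8) yields (2.7). ∎

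## 3. Estimates uniform in the matrix size

Substituting (2.7) directly into the determinant (2.2) would give constants that grow with $M$. Instead we diagonalize the formal bimoment matrix, truncate the change of basis at order $J$, and apply it to the true bimoments. Truncation at an optimal order is a standard device of Gevrey asymptotics. The point here is that every loss is of size $C^J$, provided $J\ge2N$.

### 3a. Formal biorthogonal polynomials and string equations

Define a $\mathbf C[[g]]$-bilinear pairing of polynomials by $\langle x^m,y^n\rangle=\hat\mu_{mn}$. By Proposition 1.1 and Cramer's rule, there are monic polynomials $\phi_n(x)$ and $\psi_n(y)$ of degree $n$, with coefficients in $\mathbf C[[g]]$, such that
$$\langle\phi_m,\psi_n\rangle=\delta_{mn}\nu_n,\qquad \nu_n=n!\,\hbar^ne^{w_n},\qquad \log F^M=\sum_{n<M}w_n, \tag{3.1}$$
where $w_n\in g\mathbf C[[g]]$. Put $\gamma_n=\nu_n/\nu_{n-1}\in g\mathbf C[[g]]$, and write
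$$x\phi_n=\sum_mQ_{nm}\phi_m,\qquad y\psi_n=\sum_mP_{nm}\psi_m .$$
Then $Q_{n,n+1}=P_{n,n+1}=1$, and the entries with $m>n+1$ vanish.

The pairing $\langle\phi,\psi\rangle$ is obtained by applying the form $(A,B)=\sum j!\,\hbar^jA_jB_j$ to the Taylor coefficients of $\phi e^{NV}$ and $\psi e^{NW}$. Since $(xA,B)=\hbar(A,B')$, we have
$$\langle x\phi,\psi\rangle=\hbar\langle\phi,\psi'\rangle+g\langle\phi,W'\psi\rangle,$$
and symmetrically for multiplication by $y$. Taking $\phi=\phi_n$ and $\psi=\psi_m$ with $m\le n+1$ gives the well-known string equations (cf. [BEH1]):
$$Q_{nm}=g\,W'(P)_{mn}\,\gamma_{m+1}\cdots\gamma_n,\qquad P_{nm}=g\,V'(Q)_{mn}\,\gamma_{m+1}\cdots\gamma_n\qquad(m\le n), \tag{3.2}$$
$$\gamma_n=n\hbar+g\,W'(P)_{n,n-1}. \tag{3.3}$$
In particular, each row of $P$ and $Q$ has at most $d+1$ nonzero entries, where $d=\max(p,q)$.

### 3b. Bounds on the formal solution

Keep the notation (2.6), and set
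$$K=\sum_s s\,(|t_s|+|t^*_s|)(d+1)^{s-1},\qquad A=4K+4d+2,\qquad r=\rho^{-1/k}/A .$$
Then $r\rho=XY/A$ and $r/N=XY/(AJ)$. For $a=\sum a_jg^j$, let $\|a\|_i=\sum_{j\le i}|a_j|r^j$. These seminorms are submultiplicative, and $\|ga\|_{i+1}=r\|a\|_i$. Write $\|a\|=\|a\|_J$.

**Proposition 3.1.** *Let $n\le N\le J$, and let $\phi_{n,i}$, $\psi_{n,i}$ be the coefficients of $x^i$, $y^i$ in $\phi_n$, $\psi_n$. Then*
$$\sum_i\|\phi_{n,i}\|X^i\le(3X)^n,\qquad \sum_i\|\psi_{n,i}\|Y^i\le(3Y)^n,\qquad \|w_n\|\le CJ. \tag{3.4}$$
*Consequently there is $C_1\ge1$, depending only on $d$ and $K$, such that*
$$|f_j|\le C_1^j\,(1+j/N)^{j/k}. \tag{3.5}$$

**Proof.** We show by induction on $i=0,\dots,J$ that
$$\|Q_{nm}\|_i\le X^{n-m+1},\quad\|P_{nm}\|_i\le Y^{n-m+1},\quad\|\gamma_n\|_i\le XY\qquad\text{for }n\le J+d+d(J-i). \tag{3.6}$$
For $i=0$ this follows from (3.2) and (3.3).

Assume (3.6) for some $i$. An entry $(P^s)_{mn}$ is a sum over at most $(d+1)^s$ paths from $m$ to $n$. Each step raises the index by at most one, and each path contributes at most $Y^{s+m-n}$. Since $Y^{q-1}=\rho/Y$, we obtain, whenever $m+d$ lies in the range (3.6),
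$$r\|W'(P)_{mn}\|_i\le rK\rho\,Y^{m-n-1}\le\tfrac14XY^{m-n},\qquad r\|V'(Q)_{mn}\|_i\le\tfrac14YX^{m-n}. \tag{3.7}$$
For $m\le n$, and $n$ in the range for $i+1$, (3.2) now gives
$$\|Q_{nm}\|_{i+1}\le\tfrac14XY^{m-n}(XY)^{n-m}\le X^{n-m+1},$$
and likewise for $P$. Since $n\le(2d+1)J$, (3.3) gives
$$\|\gamma_n\|_{i+1}\le\frac{n}{AJ}XY+\frac14XY\le XY .$$
This proves (3.6). The first two bounds in (3.4) follow by induction from $\phi_{n+1}=x\phi_n-\sum_{m\le n}Q_{nm}\phi_m$ and its analogue for $\psi_n$.

To bound $w_n$ we need $\gamma_n$ with small *relative* error. Let $1\le n\le N$. Every path contributing to $W'(P)_{n,n-1}$ has a step from some $m\ge n$ to some $m'\le n-1$. By (3.2), the entry $P_{mm'}$ contains the factor $\gamma_n$. By (3.6) and (3.7),
$$\|P_{mm'}/\gamma_n\|\le Y^{m-m'+1}/(XY).$$
Removing this factor from the first such step of each path, we get $gW'(P)_{n,n-1}=\gamma_nu_n$ with $u_n\in g\mathbf C[[g]]$. The path count that gave (3.7) now gives $\|u_n\|\le1/4$. Thus (3.3) becomes $\gamma_n=n\hbar/(1-u_n)$, and
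$$w_n=w_0-\sum_{i=1}^n\log(1-u_i),\qquad\|w_n\|\le\|w_0\|+n\log(4/3).$$

It remains to bound $w_0=\log\hat\mu_{00}$. From (1.3), $\hat\mu_{11}=\hbar(1+g\partial_g)\hat\mu_{00}$. Since $x=\phi_1+Q_{00}$ and $y=\psi_1+P_{00}$, we also have $\hat\mu_{11}=(\gamma_1+Q_{00}P_{00})\hat\mu_{00}$. Hence
$$g\partial_gw_0=\frac{u_1}{1-u_1}+Ng\,W'(P)_{00}V'(Q)_{00},$$
and
$$\|w_0\|\le\|g\partial_gw_0\|\le\frac13+\frac{NrK^2\rho^2}{XY}=\frac13+\frac{K^2J}A .$$
This completes (3.4).

Finally, take $J=\max(j,\lceil N\rceil)$, so that $\rho\le2(1+j/N)$. By (3.1) and (3.4), $|f_j|\le C\rho\,(A\rho^{1/k})^j$, which implies (3.5). ∎

### 3c. From the formal series to the integral

**Proposition 3.2.** *There is $\delta_0>0$, depending only on $V,W,\epsilon$, with the following property. If $J\ge2N$, $|g|\rho^{1/k}\le\delta_0$ and (2.3) holds, then*
$$Z^M_\theta(g)=\exp\big([\log F^M]_J(g)+e_J(g)\big),\qquad|e_J(g)|\le e^{-J}, \tag{3.8}$$
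*where $e_J$ is holomorphic and tends to $0$ as $g\to0$.*

**Proof.** Put $z=|g|/r=A|g|\rho^{1/k}$, and assume $z\le1$. For $m,n<M$, let
$$G_{mn}=\sum_{i,l}[\phi_{m,i}]_J(g)\,[\psi_{n,l}]_J(g)\,\mu_{il}(g),\qquad\Lambda_n=n!\,\hbar^n\exp[w_n]_J(g).$$
The truncated polynomials are still monic, so $\det G=\det(\mu_{mn})$. We claim that
$$G_{mn}=\delta_{mn}\Lambda_n+E_{mn},\qquad|E_{mn}|\le C^JX^mY^nz^J. \tag{3.9}$$

By (2.7) and (3.4), replacing each $\mu_{il}$ by $[\hat\mu_{il}]_J$ changes $G_{mn}$ by an amount of this size. Call the resulting polynomial $\Psi_{mn}(g)$. By (3.1), $\Psi_{mn}$ and $\delta_{mn}\Lambda_n$ agree through order $J$.

Each of these two series, with its coefficients replaced by their moduli and evaluated at $r$, is at most $C^JX^mY^n$. For $\Psi_{mn}$ this follows from (3.4) and the first assertion of Proposition 2.4. For $\Lambda_n$ it follows from $\|w_n\|\le CJ$ and $n!\,(r/N)^n\le(XY)^n$. Their terms of order greater than $J$ therefore sum to at most $C^JX^mY^nz^J$, which proves (3.9).

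On the other hand, since $n!/J^n\ge e^{-J}$,
$$|\Lambda_n|\ge n!\Big(\frac{zXY}{AJ}\Big)^ne^{-CJ}\ge C^{-J}(XY)^nz^n .$$
The matrix $T_{mn}=X^{n-m}E_{mn}/\Lambda_n$ thus has entries bounded by $C^Jz^{J-n}\le C^Jz^{J/2}$, because $n<N\le J/2$. Its operator norm is at most $(Cz)^{J/2}$, which is at most $e^{-2J}$ for small $\delta_0$.

Now $\det G=\det(1+T)\prod_n\Lambda_n$. By (2.2) and (3.1), (3.8) holds with $e_J=\mathrm{tr}\log(1+T)$, and $|e_J|\le2Me^{-2J}\le e^{-J}$. ∎

### 3d. Proof of Theorem 2.1

Fix $\delta=\min(\delta_0,1/(4eC_1))$ and $g_0=3^{-1/k}\delta$. Proposition 3.2 applies on all of $S$ with $J=\lceil2N\rceil$, which proves (i). For every admissible $J$, the exponent in (3.8) is a continuous logarithm of $Z^M_\theta$ on a sector, and vanishes as $g\to0$. It therefore equals $MNf$.

Given $g\in S$, let $J$ be the largest integer with $|g|(J/N)^{1/k}\le\delta$. Then
$$\Big|f(g)-\sum_{j\le J}f_jg^j\Big|\le e^{-J},\qquad|g|>\delta\Big(\frac N{J+1}\Big)^{1/k}. \tag{3.10}$$
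Put $\tau=|g|(1+n/N)^{1/k}$. The inequality $(x/n)^n\le e^{x/e}$, with $x=J+1\le eJ$, gives for every $n\ge1$
$$e^{-J}\le\Big(\frac n{J+1}\Big)^{n/k}\le(\tau/\delta)^n .$$
It remains to bound the terms by which the partial sums in (2.4) and (3.10) differ. By (3.5), $|f_jg^j|\le b_j$, where $b_j=(C_1|g|)^j(1+j/N)^{j/k}$.

Suppose $n\le J$. For $j<J$ we have
$$b_{j+1}/b_j\le eC_1|g|(1+J/N)^{1/k}\le2eC_1\delta\le\tfrac12 ,$$
so $\sum_{j=n}^Jb_j\le2b_n=2(C_1\tau)^n$.

Suppose $n>J$. Then $\tau>\delta$, so $\sum_{J<j<n}b_j\le n\,(C_1\tau/\delta)^n$.

In both cases (ii) follows.

For (iii), note that $(1+n/N)^{n/k}\le C^n\Gamma(1+n/k)$ for all $N\ge1$. If $\epsilon$ is less than the distance from $\theta$ to $\theta_\pm$, then $S$ contains a sector of opening greater than $\pi/k$ bisected by $\theta$. This gives the statement for $f$. The statements for $F^M$ follow from the facts recalled in 1b, since $Z^M_\theta=e^{MNf}$ is holomorphic for all $g\ne0$. ∎

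## 4. The topological expansion and other consequences

### 4a. Proof of Theorem 2.2

We recall the combinatorial form of the series (cf. [GJ]). Let $\#\alpha$ be the number of cycles of a permutation $\alpha\in S_j$, and let $t_\alpha$ be the product of $i\,t_i$ over its cycles, $i$ being the cycle length. The central element $\sum_\alpha M^{\#\alpha}\alpha$ acts in the irreducible representation $\lambda$ as the scalar $(M)_\lambda$ [Ju]. The Frobenius character formula therefore gives
$$\sum_{|\lambda|=j}(M)_\lambda s_\lambda(\mathbf t)s_\lambda(\mathbf t^*)=\frac1{j!}\sum_{\alpha,\beta\in S_j}M^{\#(\alpha\beta)}\,t_\alpha t^*_\beta .$$
Taking the logarithm of the generating series restricts the sum to pairs that generate a transitive group. Such a pair has a genus $l\ge0$, given by
$$\#\alpha+\#\beta+\#(\alpha\beta)-j=2-2l .$$
For $M=N$ it follows that $f_j=\sum_lc_{j,l}N^{-2l}$, where $c_{j,l}$ is a polynomial in the couplings with nonnegative coefficients. Contributing pairs have $\#\alpha\ge j/p$, $\#\beta\ge j/q$ and $\#(\alpha\beta)\ge1$. Hence $c_{j,l}=0$ unless $j\ge k(2l-1)$.

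Apply (3.5) to the potentials with coefficients $|t_i|,|t_i^*|$, taking $M=N=j$. This gives
$$\sum_l|c_{j,l}|\,j^{-2l}\le(2C_1)^j. \tag{4.1}$$
So all the series $f^{(l)}(g)=\sum_jc_{j,l}g^j$ converge for $|g|<1/(2C_1)$.

Let $j_0=\lceil k(2L-1)\rceil$ and $n=\max(N,j_0)$. The difference in (2.5) equals
$$\Big(f-\sum_{j<n}f_jg^j\Big)+\sum_{j_0\le j<n}g^j\sum_{l\ge L}\frac{c_{j,l}}{N^{2l}}-\sum_{j\ge n}g^j\sum_{l<L}\frac{c_{j,l}}{N^{2l}} .$$
In the first double sum $j<N$, and in the second $j\ge N$. In both, $(j/N)^{2l}\le(j/N)^{2L}$, so by (4.1) the $j$th term is at most $(j/N)^{2L}(C|g|)^j$.

By (2.4), the expression in parentheses is at most $(C|g|)^n(n/N)^{n/k}$. This is at most $(n/N)^{2L}(C|g|)^n$, because either $n=N$ or $n/k=j_0/k\le2L$.

The total is therefore at most
$$\frac2{N^{2L}}\sum_{j\ge j_0}j^{2L}(C|g|)^j\le\frac{2\,(2L)!}{N^{2L}}\sum_{j\ge j_0}(eC|g|)^j .$$
For $eCg_0\le1/2$ this gives (2.5). ∎

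### 4b. Proof of Proposition 2.3

We may take $s\ge0$. Coefficient bounds of the stated type are preserved by exponentiation, so it suffices to consider $F^M$.

If such a bound held, the Borel transform $B$ would be entire of finite order. By Theorem 2.1, it grows at most like $\exp(D'|u|^k)$ along each nonsingular ray. The Phragmén–Lindelöf principle, applied between finitely many closely spaced nonsingular rays, extends a bound of this form to the whole plane. Cauchy's inequalities then show that $F^M$ converges.

By uniqueness of the sum, $Z^M_\theta$ would extend to an entire function of $g$ equal to $1$ at $g=0$. But by (2.2), $Z^M_\theta$ is $g^{-M(M+1)/2}$ times an entire function of $1/g$, so it tends to $0$ as $g\to\infty$. This contradicts Liouville's theorem. ∎

### 4c. Stokes jumps and the one-matrix model

When $\theta$ increases through a singular direction $\theta_0$, (2.1) shows that the cycle changes by
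$$\sum_{\eta_a+\zeta_b\equiv\theta_0\ (\mathrm{mod}\ 2\pi)}\Gamma_a\times\widetilde\Gamma_b,\qquad 1\le a\le p,\quad1\le b\le q .$$
Both integrals satisfy (3.8) with the same truncated series. On the overlap of their sectors, their logarithms thus differ by at most $C\exp(-cN|g|^{-k})$, uniformly in $M\le N$.

For $W=y^2/2$ the $y$ integrals are Gaussian, and the theorems apply to the one-matrix model with any complex polynomial potential of degree $p\ge3$. Suppose in particular that $p$ is even and $t_p<0$. Then $\theta_\pm=\pm\pi/p$, and (2.1) reduces to $\mathcal C_0=\mathbf R\times i\mathbf R$, a pair of orthogonal lines as in [HO1]. For $g>0$,
$$Z^M_0(g)=\frac{\int e^{-N\,\mathrm{tr}\,(H^2/2-V(gH))}\,dH}{\int e^{-N\,\mathrm{tr}\,H^2/2}\,dH},$$
the integrals being over $M\times M$ Hermitian matrices.

For $V=-x^p$ and $\lambda=g^p$, Theorem 2.1 holds, with remainder bounds, in the sector
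$$|\arg\lambda|\le\pi+\frac{(p-2)\pi}4-p\epsilon .$$
This extends the range $|\arg\lambda|<\pi-\epsilon$ of the Hermitian result of [KRS2], which for $p\ge6$ is too narrow for Watson's lemma to apply.

We have not optimized $g_0$, and the complex and real symmetric ensembles of [GK, KRS1, KRS2] are not treated here. Theorem 2.2 is a remainder estimate and does not assert Borel summability in $1/N$.
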